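\documentclass[showpacs,nofootinbib,aps]{revtex4}
\usepackage{amsmath,amssymb}
\def\beq{\begin{equation}}
\def\eeq{\end{equation}}
\def\re{{\rm Re}\,}
\def\im{{\rm Im}\,}

\begin{document}
\title{Which wormholes have negative temperatures?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the temperature measured by a two-level detector on a circular orbit of a reflection-symmetric Morris-Thorne wormhole, with no ansatz for the matter. It is shown that a critical angular velocity separates two regimes. Below it the temperature is positive at all large energy gaps. Above it, for almost every angular velocity, an exterior orbit has negative temperature on a dense set of gaps, and the population inversion occurs in every Hadamard state of the field. When the light rings are nondegenerate, geodesics of the second kind exist if and only if the wormhole has a stable light ring. The inequality $\rho+p>\tau$ at the throat is sufficient for this, whereas exotic matter alone is not.
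\end{abstract}
\maketitle

\noindent {\it 1. Introduction.} The traversable wormholes of Morris and Thorne (MT)~\cite{mt} have no event horizon and are held open by exotic matter, so that even the sign of their temperature is a question. Hong and Kim~\cite{hk} approached it with the global embedding Minkowski space (GEMS) method~\cite{dl}. For several assumed matter profiles they obtained a temperature which is negative inside the exotic matter and positive outside, and they asked for a treatment free of such assumptions. A negative temperature was later assigned to past trapping horizons of wormholes by a tunneling argument~\cite{mg}, and temperatures of thin-shell wormholes have recently been defined through the acceleration of the throat~\cite{lr}. In these works the temperature is read off from a surface gravity or an acceleration. No thermometer is shown to register a negative value.

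Negative temperature has, however, an operational meaning: the upper level of a system is more populated than the lower one~\cite{ramsey}. For an Unruh-DeWitt detector~\cite{unruh} the ratio of the excitation and de-excitation rates defines a gap-dependent temperature, which has been studied for stationary motions in flat space~\cite{stationary} and for circular geodesics of black holes~\cite{hlo}. A rotating detector is excited by emitting quanta of negative co-rotating frequency~\cite{ddm}. This anomalous Doppler effect can invert the populations in a medium~\cite{rosu} or in a suitably tuned cavity~\cite{cavity}. Gravity can also supply a cavity, since stable light rings trap long-lived modes~\cite{ds,keir}. Individual modes of this kind give resonances in the classical flux from an orbiting body~\cite{flux}. They also appear in the response of a static detector near a reflecting compact object, as found by Holdom, Mann and Zhang~\cite{hmz}, who left geodesic detectors for future work.

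In this paper we will prove that wormholes do have negative temperatures in the operational sense, and we will give a geometric criterion for them. The mechanism combines the two effects just recalled. What is new, to our knowledge, is the control of the full multipole sum for both rates. It shows that no tuning is needed: above a sharp threshold in the angular velocity, inversion of arbitrary strength occurs in every interval of gaps. The precise statements are the Theorem and Corollary of Sec.~3.\\

\noindent {\it 2. Geometries and trapped modes of wormholes.} We write the MT metric in terms of the lapse $N=e^{\Phi}$ and the tortoise coordinate $x\in\mathbb{R}$, with $dx=\pm N^{-1}(1-b/r)^{-1/2}dr$ and the throat at $x=0$:
\beq
ds^{2}=N^{2}(dt^{2}-dx^{2})-r^{2}(d\theta^{2}+\sin^{2}\theta\, d\phi^{2}).
\label{metric}
\eeq
A prime denotes $d/dx$, and we put $v=N/r$ and $U=r''/r$. We assume that $N$ and $r$ are smooth, positive and even, that $r'>0$ for $x>0$, and that the ends are asymptotically flat in the sense that
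\beq
N\to1,\quad r/x\to1,\quad x^{2}v'\to-1,\quad U=O(x^{-2}),\quad U'=O(x^{-3})\qquad (x\to\infty).
\label{flat}
\eeq

We first note why the GEMS construction does not settle the question. The embedding of Ref.~\cite{hk} sends static observers to the hyperbolae $k_{S}^{-1}N(\sinh\kappa t,\cosh\kappa t)$. It is isometric when $k_{S}=\kappa$ is a constant, and then for every $\kappa>0$, since no horizon fixes this constant (compare Ref.~\cite{paston}). Let $\xi$ be the proper radial distance, and let $\rho$, $\tau$ and $p$ be the density, radial tension and lateral pressure. By the Einstein equations, the wormhole temperature of Ref.~\cite{hk} is the Tolman-Komar integral
\beq
T_{0}=\frac{1}{2\pi}\frac{dN}{d\xi}=\frac{2G}{r^{2}}\int_{0}^{\xi}d\xi\,N r^{2}(\rho-\tau+2p).
\label{t0}
\eeq
Its sign thus tells whether a static observer is attracted or repelled.

The quantity relevant for a thermometer will be $v$, the angular velocity of light. Its critical points are the light rings, and its local minima are the stable ones. By symmetry the throat is a light ring~\cite{xhc}. Let $x_{*}\geq0$ be the outermost light ring, so that $v'<0$ for $x>x_{*}$, and define the critical angular velocity
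\beq
\Omega_{c}=\min_{0\leq x\leq x_{*}}v(x).
\label{omegac}
\eeq
We consider the timelike circular orbits
\beq
x=x_{0}\geq0,\qquad \theta=\pi/2,\qquad \phi=\Omega t,\qquad 0<\Omega<v(x_{0}).
\label{orbit}
\eeq
An orbit is called {\it exterior} if either $x_{0}\geq x_{*}$, or $x_{0}<x_{*}$ and $v>\Omega$ on $[x_{0},x_{*}]$. If $v$ is increasing on $[0,x_{*}]$, every orbit (\ref{orbit}) is exterior.

Next we introduce a massless, minimally coupled scalar field $\Psi$. Its modes $r^{-1}\psi(x)Y_{\ell m}e^{-i\omega t}$ satisfy
\beq
H_{\ell}\psi\equiv-\psi''+V\psi=\omega^{2}\psi,\qquad V=\ell(\ell+1)v^{2}+U.
\label{radial}
\eeq
The operator $H_{\ell}$ is nonnegative and has no zero mode in $L^{2}$, because its quadratic form is
\beq
q_{\ell}[\psi]=\int dx\left[r^{2}|(\psi/r)'|^{2}+\ell(\ell+1)v^{2}|\psi|^{2}\right].
\label{form}
\eeq
Since $V$ is integrable, the spectrum on $(0,\infty)$ is absolutely continuous. For $\omega>0$ there is a Jost solution $f$ with $e^{-i\omega x}f\to1$ and $e^{-i\omega x}f'\to i\omega$ as $x\to\infty$, and $f,f'$ are continuous in $(\omega,x)$~\cite{teschl}. It obeys $\im(\bar ff')=\omega$ and hence never vanishes.

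Let $u_{e}$ and $u_{o}$ be real even and odd solutions of (\ref{radial}), and put $h_{\sigma}=u_{\sigma}'/u_{\sigma}$ and $h_{+}=f'/f$. The kernel $G_{\ell}$ of the resolvent of $H_{\ell}$ then gives the local density of states
\beq
g_{\ell}(\omega,x)\equiv\im G_{\ell}(x,x;\omega^{2}+i0)
=\frac{\omega}{2}\sum_{\sigma=e,o}\frac{u_{\sigma}(x)^{2}}{|u_{\sigma}'f-u_{\sigma}f'|^{2}}
=\frac12\sum_{\sigma=e,o}\frac{\im h_{+}}{|h_{\sigma}-h_{+}|^{2}},
\label{g}
\eeq
where $\im h_{+}=\omega/|f|^{2}$. This function is positive and continuous for $\omega>0$, and we set $g_{\ell}=0$ for $\omega\leq0$. The Volterra equations show that $u_{e}$, $u_{o}$ and $f$ approach their free forms at high frequency, so that
\beq
2\omega\, g_{0}(\omega,x)\to1\qquad(\omega\to\infty).
\label{high}
\eeq

We need three estimates on $g_{\ell}$. In all of them $K=[x_{1},x_{2}]$ is an interval with $0\leq x_{1}<x_{2}$, and $\nu$ is a number with $0<\nu<\min_{K}v$. The letters $c,C$ denote positive constants, independent of $\ell$, $\omega$ and $x\in K$, which may change from line to line. Choose $\delta>0$ such that $v>\nu$ on $[x_{1}-2\delta,x_{2}+2\delta]$. On this interval, for large $\ell$,
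\beq
V-\omega^{2}\geq k^{2},\qquad k=c\ell,\qquad\mbox{whenever }0<\omega\leq\nu\ell .
\label{forbidden}
\eeq

The first estimate says that these modes carry little total weight on $K$. By the Cauchy-Schwarz inequality, $|\psi(x)|^{2}\leq q_{\ell}[\psi]\,r(x)^{2}\int_{x}^{\infty}r^{-2}dy$ for compactly supported $\psi$. We combine this with
\[
\frac{2}{\pi}\int_{0}^{\infty}\frac{\omega g_{\ell}\,d\omega}{\omega^{2}+\epsilon^{2}}=G_{\ell}(x,x;-\epsilon^{2})
=\sup_{\psi}\frac{|\psi(x)|^{2}}{q_{\ell}[\psi]+\epsilon^{2}\|\psi\|^{2}}
\]
and let $\epsilon\to0$. This bounds $\int_{0}^{\infty}g_{\ell}\,d\omega/\omega$, and therefore
\beq
\int_{0}^{Y}g_{\ell}(\omega,x)\,d\omega\leq CY
\label{sumrule}
\eeq
for all $\ell$ and $Y>0$, uniformly for $x$ in compact sets.

Put $\hat g_{\ell}(\omega)=\max_{x\in K}g_{\ell}(\omega,x)$. For fixed $\ell$ and bounded $\omega$, real solutions of (\ref{radial}) satisfy $\max_{K}u^{2}\leq C_{\ell}\int_{K}u^{2}$. Hence $\hat g_{\ell}$ is integrable over bounded intervals. Under (\ref{forbidden}) every real solution has $(u^{2})''\geq k^{2}u^{2}$, so that $g_{\ell}''\geq k^{2}g_{\ell}$ by (\ref{g}). The maximum principle gives
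\[
\hat g_{\ell}(\omega)\leq e^{-2k\delta}\left[g_{\ell}(\omega,x_{1}-2\delta)+g_{\ell}(\omega,x_{2}+2\delta)\right].
\]
Using (\ref{sumrule}), we obtain for large $\ell$
\beq
\int_{0}^{\nu\ell}\hat g_{\ell}(\omega)\,d\omega\leq e^{-c\ell}.
\label{est1}
\eeq

The second estimate controls the leakage to infinity, and for it we assume $x_{2}>x_{*}$. By (\ref{flat}), $-(v^{2})'\geq c\,x^{-3}$ on $[x_{2},\infty)$, so that $V'\leq0$ there for large $\ell$. The function $|f'|^{2}+(\omega^{2}-V)|f|^{2}$ has derivative $-V'|f|^{2}\geq0$ on this half-line and tends to $2\omega^{2}$. In terms of the amplitude $A=|f|$ we thus have
\beq
A'^{2}+\frac{\omega^{2}}{A^{2}}+(\omega^{2}-V)A^{2}\leq2\omega^{2}\qquad(x\geq x_{2}),
\label{energy}
\eeq
while everywhere $A$ obeys Milne's equation
\beq
A''=(V-\omega^{2})A+\omega^{2}/A^{3}.
\label{milne}
\eeq

Let $0<\omega\leq\nu\ell$ and $z=\ell A^{2}/\omega$. Since $V\leq C\ell^{2}$, Eq.~(\ref{energy}) gives $1\leq2\nu z+Cz^{2}$. Hence
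\beq
A^{2}\geq c\,\omega/\ell\qquad(x\geq x_{2}).
\label{lower}
\eeq
At the first point beyond $x_{2}+2\delta$ where $V=\omega^{2}$, Eq.~(\ref{energy}) gives $A'\leq\sqrt2\,\omega$. By (\ref{milne}), $A$ is convex between $x_{1}$ and this point, so the same bound holds at $x_{2}+2\delta$. Integrating (\ref{milne}) over $[x_{2}+\delta,x_{2}+2\delta]$ with (\ref{forbidden}) and (\ref{lower}), we find for large $\ell$
\[
A'(x_{2}+\delta)\leq\sqrt2\,\omega-c\ell^{2}\sqrt{\omega/\ell}
\leq\left(\sqrt{2\nu}\,\ell-c\ell^{2}\right)\sqrt{\omega/\ell}<0 .
\]
To the left of $x_{2}+\delta$ we have $A''\geq k^{2}A$. Comparison with $\cosh k(x_{2}+\delta-x)$ gives $-A'/A\geq k\tanh k\delta$ and $A\geq A(x_{2}+\delta)\cosh k\delta$ on $K$. Together with (\ref{lower}) this yields, for large $\ell$,
\beq
\re h_{+}\leq-1,\qquad 0<\im h_{+}\leq e^{-c\ell}\qquad(x\in K,\ 0<\omega\leq\nu\ell).
\label{est2}
\eeq

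The third estimate produces the resonances. We keep $x_{2}>x_{*}$ and assume in addition that $\nu>\Omega_{c}$. Then $(0,x_{2})$ contains an open interval on which $v<\nu_{0}$ for some $\nu_{0}<\nu$. Let $\lambda_{1}<\lambda_{2}$ be the two lowest eigenvalues of $H_{\ell}$ on $[0,x_{2}]$, with a Neumann condition at $0$ and a Dirichlet condition at $x_{2}$. The min-max principle, applied to a fixed two-dimensional space of trial functions supported in that interval, gives $\lambda_{2}\leq\ell(\ell+1)\nu_{0}^{2}+C<\nu^{2}\ell^{2}$ for large $\ell$. Also $\lambda_{1}\geq c\ell^{2}$, since $v$ is positive on $[0,x_{2}]$.

As $\omega^{2}$ runs from $\lambda_{1}$ to $\lambda_{2}$, the function $h_{e}(x_{2})$ decreases continuously from $+\infty$ to $-\infty$, whereas $\re h_{+}(x_{2})$ is continuous and bounded. Thus there is a frequency $\omega_{\ell}$ at which $h_{e}(x_{2})=\re h_{+}(x_{2})$. At this frequency the even term of (\ref{g}), evaluated at $x_{2}$, equals $1/(2\,\im h_{+})$, which is exponentially large by (\ref{est2}). This term is proportional to $u_{e}(x)^{2}$. That function is convex on $K$ and has negative slope at $x_{2}$, because $h_{e}(x_{2})\leq-1$. The term is therefore at least as large throughout $K$. By continuity, every large $\ell$ has an interval $J_{\ell}\ni\omega_{\ell}$ with $0<|J_{\ell}|\leq1/\ell$ such that
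\beq
c\ell\leq\omega_{\ell}\leq\nu\ell,\qquad g_{\ell}(\omega,x)\geq e^{c\ell}\quad(\omega\in J_{\ell},\ x\in K).
\label{est3}
\eeq
Note that $\omega_{\ell}$ and $J_{\ell}$ are chosen without reference to any orbit.\\

\noindent {\it 3. Thermodynamics on wormhole orbits.} Let a two-level detector follow the orbit (\ref{orbit}) and couple linearly to $\Psi$. We switch it with $\chi(t/\Delta)$, where $\chi\neq0$ is real, smooth and compactly supported. To lowest order in the coupling, its transition probability is a fixed positive multiple of~\cite{unruh,hlo}
\beq
P_{\Delta}(E)=\int dt\,dt'\,\chi(t/\Delta)\chi(t'/\Delta)\,e^{-iE(t-t')}\langle\Psi(t)\Psi(t')\rangle .
\label{prob}
\eeq
This is well defined in every Hadamard state~\cite{fewster}. Here $E>0$ describes excitation and $E<0$ de-excitation. We refer energies and temperatures to the time $t$. Their proper values follow on division by $(N^{2}-r^{2}\Omega^{2})^{1/2}$.

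In the static ground state the mode expansion gives
\[
\langle\Psi(t)\Psi(0)\rangle=\frac{1}{\pi r^{2}}\sum_{\ell,m}c_{\ell m}\int_{0}^{\infty}d\omega\,g_{\ell}(\omega,x_{0})\,e^{-i(\omega-m\Omega)t},
\qquad c_{\ell m}=|Y_{\ell m}(\pi/2,0)|^{2}.
\]
With $\tilde\chi$ the Fourier transform of $\chi$, we thus have
\beq
P_{\Delta}(E)=\frac{\Delta^{2}}{\pi r^{2}}\int dE'\,|\tilde\chi(\Delta(E-E'))|^{2}F(E'),\qquad
F(E)=\sum_{\ell,m}c_{\ell m}\,g_{\ell}(m\Omega-E,x_{0}).
\label{F}
\eeq
The angular weights satisfy
\beq
\sum_{m}c_{\ell m}=\frac{2\ell+1}{4\pi},\qquad c_{\ell m}\geq\frac{1}{4\pi}\quad(\ell+m\mbox{ even}).
\label{clm}
\eeq
The inequality follows from $c_{\ell m}=\frac{2\ell+1}{4\pi}a_{(\ell+m)/2}\,a_{(\ell-m)/2}$ with $a_{j}=4^{-j}\binom{2j}{j}$, since $(4j+1)a_{j}^{2}$ increases from the value $1$. In particular $F$ is everywhere positive.

Take a small interval $K\ni x_{0}$ and a number $\nu$ with $\Omega<\nu<\min_{K}v$. Using (\ref{sumrule}) for $\ell\leq Y/(\nu-\Omega)$ and (\ref{est1}) for larger $\ell$, we get $\int_{-Y}^{Y}F\,dE\leq C(1+Y)^{3}$. Hence $F$ is finite almost everywhere. Since $\tilde\chi$ decreases rapidly,
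\beq
\lim_{\Delta\to\infty}P_{\Delta}(E)/\Delta=2r^{-2}\|\chi\|^{2}F(E)
\label{limit}
\eeq
at every Lebesgue point of $F$, that is, almost everywhere. The temperature at the gap $E>0$ is then defined by detailed balance~\cite{stationary},
\beq
e^{-E/T(E)}=F(E)/F(-E),
\label{temp}
\eeq
so that $T(E)<0$ means $F(E)>F(-E)$.

We begin with two bounds valid on every orbit. For large $E$ the $\ell=0$ term and (\ref{high}) give
\beq
F(-E)\geq c/E.
\label{decay}
\eeq
On the other hand, only modes with $\ell>E/\Omega$ and $\omega<\ell\Omega$ contribute to $F(E)$. By (\ref{est1}), $\int_{E_{0}}^{\infty}F\,dE\leq Ce^{-cE_{0}}$ for large $E_{0}$. Markov's inequality on successive unit intervals now shows that
\beq
\left|\{E>E_{0}:F(E)\geq F(-E)\}\right|\leq Ce^{-cE_{0}}.
\label{thin}
\eeq

Next consider a slow orbit, $\Omega<\Omega_{c}$. We can then take $K=[0,x_{2}]$ with $x_{2}>\max(x_{0},x_{*})$ and $\Omega<\nu<\min_{K}v$. For large $\ell$ and $0<\omega\leq\nu\ell$ we have $V>\omega^{2}$ all the way down to the throat. Therefore $h_{e}\geq0$ and $h_{o}>0$ on $K$, the odd term of (\ref{g}) being absent at $x=0$. By (\ref{est2}) the denominators in (\ref{g}) are at least $1$, so that $g_{\ell}(\omega,x_{0})\leq e^{-c\ell}$ pointwise. The series for $F$ thus converges at every $E$, and $F(E)\leq Ce^{-cE}$ for all large $E$. Comparing with (\ref{decay}), we obtain
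\beq
0<T(E)\leq C\qquad\mbox{for all sufficiently large }E.
\label{slow}
\eeq

We now turn to fast exterior orbits. The resonances (\ref{est3}) give tall peaks of $F(E)$. We must show that these peaks enter every interval of gaps, and that they are not matched by peaks of $F(-E)$. Fix $K=[x_{1},x_{2}]$ with $x_{2}>x_{*}$, a number $Y>0$, and angular velocities
\beq
\Omega_{c}<\Omega_{1}<\Omega_{2}<\min_{K}v .
\label{box}
\eeq
Let $\omega_{\ell}$ and $J_{\ell}$ be given by (\ref{est3}) for some $\nu\in(\Omega_{c},\Omega_{1})$.

If $E=m\Omega-\omega$, the modes entering $F(-E)$ have the frequencies $(m+m')\Omega-\omega$. We therefore define, for $\Omega\in[\Omega_{1},\Omega_{2}]$,
\beq
B_{\ell}(\Omega)=\sum_{m=1}^{\ell}\int_{J_{\ell}}\frac{d\omega}{|J_{\ell}|}\,
\Theta(Y-|m\Omega-\omega|)\sum_{\ell',m'}c_{\ell'm'}\,\hat g_{\ell'}\big((m+m')\Omega-\omega\big),
\label{B}
\eeq
where $\Theta$ is the step function. For every $x_{0}\in K$ and $1\leq m\leq\ell$, this quantity bounds the mean of $F(-E)$ over the window $E\in m\Omega-J_{\ell}$, provided the window lies in $(-Y,Y)$.

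Terms of (\ref{B}) with $m+m'\leq0$ vanish, because the argument of $\hat g_{\ell'}$ is negative. In the other terms the argument is at most $\ell'\Omega_{2}+Y$, and its derivative with respect to $\Omega$ is at least $1$. Integrating over $\Omega$ first, we find
\beq
\int_{\Omega_{1}}^{\Omega_{2}}B_{\ell}\,d\Omega\leq\ell S,\qquad
S=\sum_{\ell'}\frac{2\ell'+1}{4\pi}\int_{0}^{\ell'\Omega_{2}+Y}\hat g_{\ell'}(\omega')\,d\omega' .
\label{average}
\eeq
The sum $S$ is finite by (\ref{est1}), applied with a constant between $\Omega_{2}$ and $\min_{K}v$ in place of $\nu$. Hence $\sum_{\ell}\ell^{-3}B_{\ell}$ is integrable, and for almost every $\Omega\in[\Omega_{1},\Omega_{2}]$
\beq
B_{\ell}(\Omega)\leq\ell^{3}\qquad\mbox{for all large }\ell .
\label{bc}
\eeq

To locate the windows we use Weyl's metric theorem~\cite{weyl}: if the real numbers $y_{n}$ satisfy $\inf_{n\neq n'}|y_{n}-y_{n'}|>0$, then $\alpha y_{n}$ is uniformly distributed modulo $1$ for almost every real $\alpha$. Since $\omega_{\ell}\to\infty$, there is a sequence of even $\ell$ along which $\omega_{\ell}$ increases by at least $1$ at each step. Along it, $\omega_{\ell}/2\Omega$ is uniformly distributed modulo $1$ for almost every $\Omega$.

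Take an $\Omega$ with this property which also satisfies (\ref{bc}). Let $x_{0}\in K$, and let $I\subset(-Y,Y)$ be any interval. For infinitely many even $\ell$ there is an even $m$ such that $m\Omega-\omega_{\ell}$ lies in the middle third of $I$. When $\ell$ is large, the whole window $m\Omega-J_{\ell}$ lies in $I$. Moreover $1\leq m\leq\ell$, since $m=\omega_{\ell}/\Omega+O(1)$ and $c\ell\leq\omega_{\ell}\leq\nu\ell$ with $\nu<\Omega$. On this window the single term $(\ell,m)$ of (\ref{F}) gives $F(E)\geq e^{c\ell}/4\pi$, by (\ref{est3}) and (\ref{clm}). By (\ref{bc}), $F(-E)\leq2\ell^{3}$ on at least half of the window. On that half,
\beq
\frac{F(E)}{F(-E)}\geq\frac{e^{c\ell}}{8\pi\ell^{3}},
\label{inversion}
\eeq
and the right-hand side tends to infinity with $\ell$.

Every exterior orbit with $\Omega>\Omega_{c}$ has $x_{0}\in K$ and $\Omega\in[\Omega_{1},\Omega_{2}]$ for some rational $x_{1},x_{2},\Omega_{1},\Omega_{2}$ which satisfy $x_{2}>x_{*}$ and (\ref{box}). We may also take $Y$ to be an integer. The countable union of the corresponding exceptional sets is a null set ${\cal N}$ of angular velocities which depends only on the wormhole.

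The inversion is already present at finite interaction time. Let $I$ be a bounded interval of positive gaps, let $T\neq0$ be any real number, and choose $R>\exp(\sup I/|T|)$. We apply (\ref{inversion}) to $I$ and to $-I$. This gives two gaps in $I$ at which (\ref{limit}) holds for both signs of $E$, and at which $F(E)/F(-E)$ is respectively larger than $R$ and smaller than $1/R$. For large $\Delta$ the same inequalities hold for $P_{\Delta}(E)/P_{\Delta}(-E)$. Since $P_{\Delta}$ is positive and continuous, this ratio equals $e^{-E/T}$ at some gap between the two.

Finally, exchanging $t$ and $t'$ in (\ref{prob}) gives
\beq
P_{\Delta}(E)-P_{\Delta}(-E)=\int dt\,dt'\,\chi(t/\Delta)\chi(t'/\Delta)\,e^{-iE(t-t')}\langle[\Psi(t),\Psi(t')]\rangle .
\label{comm}
\eeq
The commutator is a multiple of the identity, so this difference is independent of the state. We have thus proved the following.

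\medskip\noindent{\bf Theorem.} {\it Consider a wormhole (\ref{metric}) satisfying the assumptions of Sec.~2, and a detector on a timelike circular orbit (\ref{orbit}), with the field in its ground state.

(a) If $\Omega<\Omega_{c}$, then $T(E)$ is positive and bounded for all sufficiently large $E$.

(b) Suppose that the orbit is exterior, that $\Omega>\Omega_{c}$, and that $\Omega$ lies outside a null set ${\cal N}$ depending only on the wormhole. Then for every $R>1$, every interval of gaps contains a set of positive measure on which $F(E)>R\,F(-E)$, and hence $T(E)<0$.

(c) On the orbits of (b), let any interval of gaps and any $T\neq0$ be given. For every sufficiently large $\Delta$ there is a gap in the interval with $P_{\Delta}(E)/P_{\Delta}(-E)=e^{-E/T}$. If $T<0$, then at this gap $P_{\Delta}(E)>P_{\Delta}(-E)$ in every Hadamard state.

(d) On every orbit, the gaps above $E_{0}$ with $T(E)<0$ form a set of measure at most $Ce^{-cE_{0}}$ for large $E_{0}$.}
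\medskip

The detector need not be driven. An orbit with $x_{0}>0$ is a geodesic when
\beq
\Omega^{2}=\frac{NN'}{rr'}=v^{2}+\frac{r}{r'}\,vv' .
\label{geodesic}
\eeq
Suppose that the light rings are nondegenerate, that is, $v''\neq0$ wherever $v'=0$. If $x_{*}=0$, the throat is the only light ring and it is unstable. Then $\Omega_{c}=\max v$, and part (a) applies to all orbits.

If $x_{*}>0$, then $x_{*}$ is a strict local maximum of $v$. Hence $\Omega_{c}<v(x_{*})$, and the minimum in (\ref{omegac}) is attained at a stable light ring. For $x_{0}>x_{*}$ the right-hand side of (\ref{geodesic}) is less than $v(x_{0})^{2}$. It tends to $v(x_{*})^{2}$ as $x_{0}\to x_{*}$, and it is less than $\Omega_{c}^{2}$ far away. Every $\Omega\in(\Omega_{c},v(x_{*}))$ is therefore the angular velocity of an exterior timelike geodesic, and part (b) applies to almost all of them. This gives the following criterion.

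\medskip\noindent{\bf Corollary.} {\it If the light rings are nondegenerate, the following are equivalent: (i) the wormhole has a stable light ring; (ii) on some timelike circular geodesic, every interval of gaps contains a set of positive measure with negative temperature; (iii) on some timelike circular orbit, the temperature is negative at arbitrarily large gaps.}
\medskip

To relate this to the matter, we evaluate the Einstein equations at the throat. With subscripts denoting $\xi$-derivatives, they read $8\pi G(\tau-\rho)=2r_{\xi\xi}/r$ and $8\pi Gp=N_{\xi\xi}/N+r_{\xi\xi}/r$. Thus
\beq
\left.\frac{v_{\xi\xi}}{v}\right|_{\rm throat}=8\pi G\,(\rho+p-\tau).
\label{throat}
\eeq
The inequality $\rho+p>\tau$ at the throat therefore implies (i), whatever the matter does elsewhere. Together with the flaring-out condition $\tau>\rho$, it also implies $\rho-\tau+2p>0$ at the throat. By (\ref{t0}), $T_{0}$ is then positive next to the throat, inside the exotic matter, so that the sign pattern found in Ref.~\cite{hk} depends on the profiles assumed there. In the other direction, the Ellis wormhole~\cite{ellis}, with $N=1$ and $r^{2}=x^{2}+r_{0}^{2}$, is exotic everywhere but has $x_{*}=0$. All of its circular orbits obey (\ref{slow}).

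As a further case, take the configuration of Ref.~\cite{hk} in which the matter is cut off and the outside is Schwarzschild, with $b=2M$. Suppose that the geometry is smooth and that the cut-off radius lies between $2M$ and $3M$. Then $x_{*}$ corresponds to $r=3M$, and $\Omega_{c}<v(x_{*})$ for any interior. The geodesics have $\Omega^{2}=M/r^{3}$, so part (b) applies for almost every radius in
\beq
3M<r<(M/\Omega_{c}^{2})^{1/3},
\eeq
and part (a) applies at all larger radii. The negative temperatures are here measured in the vacuum region, where $T_{0}=M/2\pi r^{2}$ is positive.

Everything is explicit for the Damour-Solodukhin wormhole~\cite{ds},
\beq
N^{2}=\frac{1+\lambda^{2}-2M/r}{1+\lambda^{2}},\qquad b=2M,\qquad 0<\lambda^{2}<\frac12 .
\eeq
Here $v$ increases from the throat up to $r=3M/(1+\lambda^{2})$, so every orbit is exterior. We have $\Omega_{c}^{2}=\lambda^{2}/[4M^{2}(1+\lambda^{2})]$, while the geodesics off the throat have $\Omega^{2}=M/[(1+\lambda^{2})r^{3}]$. Freely falling detectors thus have a dense set of negative temperatures at almost every radius in
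\beq
\frac{3M}{1+\lambda^{2}}<r<\left(\frac{4}{\lambda^{2}}\right)^{1/3}M,
\eeq
and at no larger radius. For $\lambda^{2}\leq1/54$ this range includes stable orbits, which are those with $r>6M/(1+\lambda^{2})$.\\

\noindent {\it 4. Conclusion.} We have shown that static wormholes can have negative temperatures in the sense of population inversion, without assuming any profile for the matter. For exterior orbits the dividing line is the angular velocity $\Omega_{c}$ of (\ref{omegac}). Slower orbits have positive temperature at all large gaps, while almost all faster ones have negative temperature on a dense set of gaps. The cause is the stable trapping of light, and the sign at a given gap is independent of the state of the field. The energy of the excitation is drawn from the orbital motion.

These results concern a test field and a detector on a prescribed orbit, at lowest order in the coupling. The temperature depends on the gap and does not describe an equilibrium state of the whole wormhole. By part (d) of the Theorem, the inverted gaps become very sparse at high energy. We have not determined whether the null set ${\cal N}$ is empty, or whether orbits with $\Omega<\Omega_{c}$ can be inverted at small gaps. These questions, and the extension to asymmetric and rotating wormholes, remain open.

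\begin{thebibliography}{99}
\bibitem{mt} M.S. Morris and K.S. Thorne, Am. J. Phys. {\bf 56}, 395 (1988).
\bibitem{hk} S.T. Hong and S.W. Kim, {\it Can wormholes have negative temperatures?}, gr-qc/0303059.
\bibitem{dl} S. Deser and O. Levin, Phys. Rev. D {\bf 59}, 064004 (1999), hep-th/9809159.
\bibitem{mg} P. Mart\'{\i}n-Moruno and P.F. Gonz\'alez-D\'{\i}az, arXiv:0907.4055.
\bibitem{lr} F.S.N. Lobo and M.E. Rodrigues, arXiv:2606.26370; arXiv:2607.03577.
\bibitem{ramsey} N.F. Ramsey, Phys. Rev. {\bf 103}, 20 (1956).
\bibitem{unruh} W.G. Unruh, Phys. Rev. D {\bf 14}, 870 (1976); B.S. DeWitt, in {\it General Relativity: An Einstein Centenary Survey}, edited by S.W. Hawking and W. Israel (Cambridge University Press, 1979).
\bibitem{stationary} B.A. Ju\'arez-Aubry and D. Moustos, arXiv:1905.13542; M. Good, B.A. Ju\'arez-Aubry, D. Moustos and M. Temirkhan, arXiv:2004.08225; S. Biermann {\it et al.}, arXiv:2007.09523.
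\bibitem{hlo} L. Hodgkinson, J. Louko and A.C. Ottewill, Phys. Rev. D {\bf 89}, 104002 (2014).
\bibitem{ddm} P.C.W. Davies, T. Dray and C.A. Manogue, gr-qc/9601034.
\bibitem{rosu} See Sec.~11 of H.C. Rosu, gr-qc/9406012, and references therein.
\bibitem{cavity} Y. Peng, Y. Zhou, J. Hu and H. Yu, arXiv:2412.20411; see also {\it Enhancing analogue Unruh effect via superradiance in a cylindrical cavity}, arXiv:2412.17353.
\bibitem{ds} T. Damour and S.N. Solodukhin, Phys. Rev. D {\bf 76}, 024016 (2007), arXiv:0704.2667.
\bibitem{keir} J. Keir, Class. Quantum Grav. {\bf 33}, 135009 (2016).
\bibitem{flux} V. Cardoso, A. del R\'{\i}o and M. Kimura, arXiv:1907.01561; E. Maggio, M. van de Meent and P. Pani, arXiv:2106.07195; V. Cardoso and F. Duque, arXiv:2204.05315.
\bibitem{hmz} B. Holdom, R.B. Mann and C. Zhang, arXiv:2011.10179.
\bibitem{paston} S.A. Paston, arXiv:1402.3975; arXiv:1411.4329.
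\bibitem{xhc} S.V.M.C.B. Xavier, C.A.R. Herdeiro and L.C.B. Crispino, arXiv:2404.02208.
\bibitem{teschl} G. Teschl, {\it Mathematical Methods in Quantum Mechanics} (American Mathematical Society, 2009), Chap.~9.
\bibitem{fewster} C.J. Fewster, Class. Quantum Grav. {\bf 17}, 1897 (2000).
\bibitem{weyl} H. Weyl, Math. Ann. {\bf 77}, 313 (1916); L. Kuipers and H. Niederreiter, {\it Uniform Distribution of Sequences} (Wiley, 1974), Chap.~1, Sec.~4.
\bibitem{ellis} H.G. Ellis, J. Math. Phys. {\bf 14}, 104 (1973).
\end{thebibliography}
\end{document}
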